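\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
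\newcommand{\wn}[1]{\|#1\|_{1,\bom}}
\DeclareMathOperator*{\minimize}{minimize}

\title{A short proof of uniform recovery in infinite-dimensional\\ compressed sensing, with application to Walsh sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adcock, Antun and Hansen proved that weighted $\ell^1$-minimization recovers all functions whose wavelet coefficients are sparse in levels from one multilevel random set of Walsh samples. We give a short and elementary proof of this theorem and of its version for a general isometry of $\ell^2(\N)$. Recovery is deduced directly from a single lower estimate for the measurement matrix. That estimate follows from a greedy iteration, one application of Markov's inequality and an integration over level sets. The argument is a reduced form of the entropic descent method of Burstein, Iosevich and Krause. It uses no restricted isometry property, no entropy integral and no concentration theorem. It also weakens the measurement condition, in which two logarithmic factors now replace four and the dependence on the number of levels becomes linear.
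\end{abstract}

\paragraph*{Keywords:} Infinite-dimensional compressed sensing, uniform recovery, sparsity in levels, Walsh sampling, wavelets, exponential weights

\paragraph*{Mathematics Subject Classification (2020):} 94A20, 42C10, 42C40, 15B52

\section{Introduction}

Many imaging devices measure the inner products of an analog signal with binary patterns. A standard model takes the patterns to be Walsh functions and the signal to be approximately sparse in a wavelet basis. These two bases are coherent, so uniform random subsampling works poorly. The remedy proposed in \cite{AHPR} is to divide both bases into levels, and to match the number of samples in each level to the sparsity of the nearby wavelet scales.

Adcock, Antun and Hansen \cite{AAH} showed that this strategy gives \emph{uniform} recovery: with high probability, one draw of the samples works for all signals. Their main result \cite[Thm.~4.8]{AAH} concerns Walsh samples and wavelets with at least three vanishing moments. It is derived from a guarantee for arbitrary isometries \cite[Cor.~3.7]{AAH}. The purpose of this paper is to prove both results by simpler means.

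\subsection{Main results}

Theorem~\ref{thm:main} below contains \cite[Thm.~4.8]{AAH}, and Corollary~\ref{cor:overall} contains \cite[Cor.~3.7]{AAH}. The sampling model, the decoder and the admissible weights are unchanged, and the constants in the error bounds are smaller. In the measurement condition, the factor
\[
\theta^{-2}\, r\,\big(r\log(2\tilde m)\log(2N)\log^2(2s)+\log(\eps^{-1})\big)
\]
is replaced by
\[
\theta^{-1}\, r\,\big(\log(2\tilde m)\log(2M)+\log(\eps^{-1})\big).
\]
Here $r$ is the number of levels, $s$ the total sparsity, $M\le N$ the sparsity and sampling bandwidths, $\tilde m$ the number of samples outside the initial fully sampled levels, $\theta\in(0,1)$ the balancing constant and $\eps$ the failure probability.

The proof has three steps.
\begin{enumerate}[(1)]
\item A sum of squares of independent bounded linear forms is at least a third of its mean, up to an additive error, uniformly on the $\ell^1$-ball (Proposition~\ref{prop:rows}).
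\item Dividing each column of the measurement matrix by its weight reduces the multilevel problem to step (1). The levels therefore play no part in the probabilistic argument.
\item The resulting lower estimate holds for all vectors in $\C^M$, sparse or not. It can thus be applied to the reconstruction error without splitting that error into sparse blocks.
\end{enumerate}
The general guarantee is proved from first principles. For Walsh sampling we quote only the construction and the classical regularity of the two bases.

Section~\ref{sec:levels} recalls the model and discusses earlier proofs. Section~\ref{sec:general} states the results for a general isometry, and Section~\ref{sec:walsh} those for Walsh sampling. The proofs are in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Sparsity in levels and earlier work}\label{sec:levels}

\subsection{Notation}

We regard $\C^M$ as the span of the first $M$ coordinates of $\ell^2(\N)$. The projection onto it is $P_M$, and we set $P_M^\perp=I-P_M$ and $P_K^M=P_K-P_M$. The vector $x_S$ agrees with $x$ on $S$ and vanishes elsewhere. We write $x\cdot v=\sum_j x_jv_j$, without conjugation, and $\|A\|_{1\to2}$ for the operator norm from $\ell^1$ to $\ell^2$. Logarithms are natural. The constants implied by $\lesssim$ and $\gtrsim$ are absolute, except in Sections~\ref{sec:walsh} and~\ref{sec:proof2}, where they may depend on the wavelet family and on nothing else.

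\subsection{The model}

\begin{definition}[Sparsity in levels \cite{AHPR}]
Let $0=M_0<M_1<\dots<M_r=M$ and $1\le s_l\le M_l-M_{l-1}$ be integers, and put $I_l=\{M_{l-1}+1,\dots,M_l\}$. The set $\Sigma_{\s,\M}$ consists of the vectors in $\C^M$ with at most $s_l$ nonzero entries in $I_l$ for each $l$. We write $s=s_1+\dots+s_r$.
\end{definition}

\begin{definition}[Multilevel sampling \cite{AHPR,LA}]
Let $0=N_0<N_1<\dots<N_r=N$ and $1\le m_k\le N_k-N_{k-1}$ be integers. An \emph{$(\Nm,\m)$-multilevel sampling scheme} selects $m_k$ indices from each level $\{N_{k-1}+1,\dots,N_k\}$. If $m_k=N_k-N_{k-1}$, the level is \emph{full} and each index is selected once. Otherwise the indices are drawn uniformly with replacement. All draws are independent. We put $p_k=m_k/(N_k-N_{k-1})$.
\end{definition}

The \emph{local coherences} of an isometry $U$ of $\ell^2(\N)$ are
\[
\mu_{k,l}=\max\{|U_{ij}|^2: N_{k-1}<i\le N_k,\ j\in I_l\}.
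\]

\subsection{Earlier proofs}

Uniform recovery in levels was first established in finite dimensions \cite{BH,LA}, and the level weights used here are due to Traonmilin and Gribonval \cite{TG}. Nonuniform guarantees for Walsh sampling can be found in \cite{TH}. The proof in \cite{AAH} starts from a restricted isometry property in levels adapted to a Gram matrix, called the G-RIPL. From this it derives a weighted null space property, then two distance bounds, and finally recovery. The G-RIPL itself is obtained by adapting \cite{LA}, and so rests on Dudley's inequality, covering number estimates and Talagrand's concentration inequality.

Other methods are known for a single level. Bourgain \cite{Bou} and Haviv and Regev \cite{HR} sort the measurements of a vector by amplitude. Brugiapaglia, Dirksen, Jung and Rauhut \cite{BDJR} recast this idea as a chaining argument for identically distributed bounded rows.

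The closest work to ours is that of Burstein, Iosevich and Krause \cite{BIK1,BIK2}. They approximate a vector by exponential weights, and observe that one entropy potential pays for the corrections at all amplitudes together. In \cite{BIK1} they count these corrections on two independent samples, and obtain a sharp restricted isometry bound for subsampled Hadamard matrices, along with the same bound for all flat unitary matrices. \emph{Our step (1) rests on the same two ideas, and we do not claim them as new.} Their implementation fixes a geometric grid of thresholds, labels every row at every threshold, and records the wrongly predicted labels. A decoder replays the records to produce quantized squares, and a weighted count of the records then controls a random sign process. The conclusion of \cite{BIK1} is two-sided and has sharper logarithms than ours, but as stated it does not cover non-flat matrices, multilevel sampling or arbitrary $\eps$.

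\subsection{Simplifications}

Our iteration involves no thresholds: it always corrects the row with the largest error. The only fact retained is that the squared errors have a bounded sum (Lemma~\ref{lem:greedy}). Amplitudes appear afterwards, as the variable of one integral. This removes the grid of thresholds, the labels, the decoder and the quantized squares. Moreover, we compare two samples only in one direction and only up to a constant factor. The probability estimate then reduces to the inequality $e^{1/3}+e^{-2/3}<2$, and no Rademacher process or absorption step is needed.

The individual tools are classical. The iteration is the exponentiated gradient update \cite{KW} with the worst-row rule of \cite{HLM}, and Zhang \cite{Zha} used online algorithms of this type to bound covering numbers. The second sample goes back to \cite{VC}, and the comparison of level sets across a margin is familiar from \cite{SFBL}. That a lower estimate suffices for recovery is the principle behind restricted eigenvalue conditions \cite{BRT,RZ}, and step (3) is the usual cone argument \cite[Ch.~4]{FR}.

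\section{Uniform recovery in infinite dimensions}\label{sec:general}

\subsection{Setup}

Let $U$ be an isometry of $\ell^2(\N)$, and draw an $(\Nm,\m)$-multilevel sampling scheme whose first $r_0$ levels are full, where $0\le r_0\le r$. Put $m=m_1+\dots+m_r$ and $\tilde m=m_{r_0+1}+\dots+m_r$. The operator $H\colon\ell^2(\N)\to\C^m$ has one row for each selected index, counted with multiplicity. For an index $t$ in level $k$, this row is $p_k^{-1/2}$ times row $t$ of $U$.

Given $K\ge M$, set $A=HP_K$ and $I_{r+1}=\{M+1,\dots,K\}$. We use the weights $\bom=(s_1^{-1/2},\dots,s_r^{-1/2},\omega_{r+1})$ and define, for $z\in\C^K$,
\[
\wn{z}=\sum_{l=1}^{r+1}\omega_l\|z_{I_l}\|_1,
\qquad
\sigma_{\s,\M}(z)_{1,\bom}=\min_{z'\in\Sigma_{\s,\M}}\wn{z-z'}.
\]
A signal $x\in\ell^2(\N)$ is observed through
\begin{equation}\label{eq:data}
\tilde y=Hx+e_1,\qquad\text{where}\quad \|e_1\|_2\le\eta\quad\text{and}\quad\|HP_K^\perp x\|_2\le\eta'.
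\end{equation}
The decoder is
\begin{equation}\label{eq:decoder}
\minimize_{z\in\C^K}\ \wn{z}\quad\text{subject to}\quad\|Az-\tilde y\|_2\le\eta+\eta'.
\end{equation}

\subsection{The balancing property}

\begin{definition}
Let $0<\theta<1$ and $N\ge M$. The isometry $U$ has the \emph{balancing property} with constant $\theta$ if
\begin{equation}\label{eq:balance}
\|P_NUu\|_2^2\ge\theta\|u\|_2^2\qquad\text{for all }u\in\C^M.
\end{equation}
\end{definition}

Since $P_M-P_MU^*P_NUP_M$ is positive semidefinite, this is equivalent to the condition $\|P_MU^*P_NUP_M-P_M\|_2\le1-\theta$ used in \cite{AAH}.

\subsection{A lower estimate}

The only property of the samples that we need is
\begin{equation}\label{eq:lower}
\sqrt r\,\|u\|_2\le\sqrt{3r/\theta}\,\|Hu\|_2+\tfrac1{20}\wn{u}
\qquad\text{for all }u\in\C^M.
\end{equation}
It involves neither $K$ nor $\omega_{r+1}$.

\begin{theorem}[The lower estimate implies recovery]\label{thm:recovery}
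Suppose that \eqref{eq:lower} holds, that $K\ge M$, and that
\begin{equation}\label{eq:weight}
\omega_{r+1}\ge\sqrt r\left(\frac1{3(1+r^{1/4})}+2\sqrt{\frac2\theta}\,\|AP_K^M\|_{1\to2}\right).
\end{equation}
Then for all $x$ and $\tilde y$ as in \eqref{eq:data}, every solution $\hat x$ of \eqref{eq:decoder} satisfies
\begin{align}
\wn{P_Kx-\hat x}&\le 10\,\sigma_{\s,\M}(P_Kx)_{1,\bom}+22\,\frac{\sqrt r}{\sqrt\theta}(\eta+\eta'),\label{eq:err1}\\
\|P_Kx-\hat x\|_2&\le(1+r^{1/4})\left(20\,\frac{\sigma_{\s,\M}(P_Kx)_{1,\bom}}{\sqrt r}+39\,\frac{\eta+\eta'}{\sqrt\theta}\right).\label{eq:err2}
\end{align}
\end{theorem}

For $0<\eps<1$ and $r_0<r$ we write
\[
L_0=\log(2\tilde m)\log(2M)+\log(\eps^{-1}).
\]
When $r_0=r$, the measurement conditions below are empty.

\begin{theorem}[Sufficient condition for the lower estimate]\label{thm:lower}
Suppose that $U$ has the balancing property with constant $\theta$, and that
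\begin{equation}\label{eq:mk}
m_k\gtrsim\theta^{-1}\cdot r\cdot(N_k-N_{k-1})\cdot\Big(\max_{1\le l\le r}\mu_{k,l}s_l\Big)\cdot L_0,
\qquad k=r_0+1,\dots,r.
\end{equation}
Then \eqref{eq:lower} holds with probability at least $1-\eps$.
\end{theorem}

\subsection{Overall recovery guarantee}

The two theorems combine at once.

\begin{corollary}\label{cor:overall}
Suppose that $U$ has the balancing property with constant $\theta$ and that \eqref{eq:mk} holds. Then, with probability at least $1-\eps$, the bounds \eqref{eq:err1} and \eqref{eq:err2} hold simultaneously for all $K\ge M$, all $\omega_{r+1}$ satisfying \eqref{eq:weight}, all data \eqref{eq:data} and all solutions $\hat x$ of \eqref{eq:decoder}.
\end{corollary}

\begin{remark}\label{rem:compare}
In \cite[Cor.~3.7]{AAH} the hypothesis \eqref{eq:mk} appears with $\theta^{-2}$ in place of $\theta^{-1}$, a sum over $l$ in place of the maximum, and
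\[
L=r\log(2\tilde m)\log(2N)\log^2(2s)+\log(\eps^{-1})
\]
in place of $L_0$. Since $M\le N$ and $\log^2 2>1/3$, we have $L_0\le3L$. That hypothesis therefore implies ours. Both error bounds in \cite{AAH} have the constant $C=2(2+\sqrt3)/(2-\sqrt3)>27$ on the approximation term and $D=8\sqrt2/(2-\sqrt3)>42$ on the noise term. They follow from \eqref{eq:err1} and \eqref{eq:err2}. The two-sided G-RIPL, an intermediate result in \cite{AAH}, is neither used nor reproved here.
\end{remark}

\section{Recovery of wavelet coefficients from Walsh samples}\label{sec:walsh}

\subsection{Walsh functions}

Write an integer $n\ge0$ and a point $t\in[0,1)$ in binary, as $n=\sum_{j\ge1}n_j2^{j-1}$ and $t=\sum_{j\ge1}t_j2^{-j}$, using the terminating expansion of $t$ if there is one. The Walsh functions
\[
w_n(t)=(-1)^{\sum_{j\ge1}(n_j+n_{j+1})t_j},\qquad n=0,1,2,\dots,
\]
form an orthonormal basis of $L^2([0,1))$.

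\subsection{Wavelets}

Fix an orthonormal wavelet of minimal support with $\nu\ge3$ vanishing moments, and an integer $J_0$ with $2^{J_0}\ge2\nu$. Adapt it to $[0,1)$ by periodization or by the boundary construction of \cite{CDV}. List the $2^{J_0}$ scaling functions at scale $J_0$, followed by the $2^j$ wavelets at scale $j$ for $j=J_0,J_0+1,\dots$. This gives an orthonormal basis $b_1,b_2,\dots$ of $L^2([0,1))$. We use two standard facts \cite{CDV,Dau}.
\begin{enumerate}
\item[(W1)] There is a finite set of compactly supported functions $g\in H^1(\R)$, independent of $j$ and $J_0$, with the following property. Every scaling function or wavelet at scale $j$ is the restriction to $[0,1)$ of a sum of at most two functions $2^{j/2}g(2^j\cdot{}-k)$, $k\in\Z$.
\item[(W2)] For $J\ge J_0$, the scaling functions at scale $J$ are an orthonormal basis of the span of $b_1,\dots,b_{2^J}$. Each point lies in at most $4\nu$ of their supports.
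\end{enumerate}
The assumption $\nu\ge3$ enters only through (W1). The Daubechies scaling function $\phi$ is then $C^1$ \cite[Ch.~7]{Dau}, and hence in the Sobolev space $H^1(\R)$. Other choices of phase, such as symlets, have the same $|\hat\phi|$ and so also lie in $H^1(\R)$. The functions $g$ are finite linear combinations of dilated translates of $\phi$.

\subsection{Recovery guarantees}

In this section $U_{ij}=\langle b_j,w_{i-1}\rangle$, and for an integer $q\ge0$ the levels are
\begin{equation}\label{eq:levels}
\M=[2^{J_0+1},\dots,2^{J_0+r}],\qquad
\Nm=[2^{J_0+1},\dots,2^{J_0+r-1},2^{J_0+r+q}].
\end{equation}
The next two propositions are known, from \cite[Prop.~4.5]{AAH} and \cite{HT} respectively. We include short proofs.

\begin{proposition}\label{prop:coherence}
The local coherences of $U$ satisfy $\mu_{k,l}\lesssim2^{-J_0-k}\,2^{-|k-l|}$.
\end{proposition}

\begin{proposition}\label{prop:balance}
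For each $\theta\in(0,1)$ there is an integer $q_\theta$, independent of $J_0$ and $r$, such that $U$ has the balancing property with constant $\theta$ whenever $q\ge q_\theta$.
\end{proposition}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $U$ be the Walsh--wavelet matrix above, with $\nu\ge3$ and levels \eqref{eq:levels}. Let $\s\in\N^r$ be local sparsities, $\theta,\eps\in(0,1)$ and $0\le r_0\le r$. Suppose that
\begin{enumerate}[(i)]
\item $q$ is such that $U$ has the balancing property with constant $\theta$, for example $q=q_\theta$;
\item $m_k=N_k-N_{k-1}$ for $k=1,\dots,r_0$, and
\[
m_k\gtrsim\theta^{-1}\cdot r\cdot2^{q\max\{k+1-r,0\}}\cdot\Big(\max_{1\le l\le r}2^{-|k-l|}s_l\Big)\cdot L_0,
\qquad k=r_0+1,\dots,r.
\]
\end{enumerate}
Then the following holds with probability at least $1-\eps$. For all $K\ge M$, all $\omega_{r+1}$ satisfying \eqref{eq:weight}, and all $x\in\ell^2(\N)$ and $\tilde y$ as in \eqref{eq:data}, every solution $\hat x$ of \eqref{eq:decoder} satisfies \eqref{eq:err1} and \eqref{eq:err2}.
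\end{theorem}

By Remark~\ref{rem:compare}, the condition
\[
m_k\gtrsim\theta^{-2}\cdot r\cdot2^{q\max\{k+1-r,0\}}\cdot\Big(\sum_{l=1}^r2^{-|k-l|}s_l\Big)\cdot L
\]
of \cite[Thm.~4.8]{AAH} implies the one in (ii), and our error bounds imply those stated there. Thus Theorem~\ref{thm:main} contains that theorem in full.

\section{Proof of results in Section~\ref{sec:general}}\label{sec:proof1}

The first two subsections concern arbitrary bounded vectors and make no reference to levels.

\subsection{Greedy approximation of the $\ell^1$-ball}

\begin{lemma}\label{lem:greedy}
Let $\cX\subset[-1,1]^d$ be a nonempty set of at most $2n$ points, and write $\|v\|_\cX=\max_{\xi\in\cX}|\xi\cdot v|$. There are sets $V_0,V_1,\ldots\subset\R^d$, depending only on $\cX$ and $n$, with $|V_k|\le(10n^2)^k$ and the following property. For every $v\in\R^d$ with $\|v\|_1\le1$ there are $v_k\in V_k$ such that
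\[
\sum_{k=0}^{n-1}\|v-v_k\|_\cX^2\le3\log(2d).
\]
\end{lemma}

\begin{proof}
Let $F(y)=\log\sum_z e^{y\cdot z}$, where $z$ runs over the $2d$ signed coordinate vectors of $\R^d$. Give $z$ the probability $e^{y\cdot z-F(y)}$. Then $\nabla F(y)$ is the mean of $z$, so $\|\nabla F(y)\|_1\le1$. The second derivative of $F$ in a direction $\xi\in\cX$ is the variance of $\xi\cdot z$, which is at most $1$. Hence
\begin{equation}\label{eq:smooth}
F(y+\alpha\xi)\le F(y)+\alpha\,\xi\cdot\nabla F(y)+\alpha^2/2,\qquad\alpha\in\R.
\end{equation}
Call $\alpha\xi$ a \emph{step} if $\xi\in\cX$ and $\alpha\in n^{-1}\Z\cap[-2,2]$. There are at most $2n(4n+1)\le10n^2$ steps. Let $V_k$ be the set of all $\nabla F(y)$ for which $y$ is a sum of $k$ steps.

Given $v$, put $\Phi(y)=F(y)-y\cdot v$. Then $\Phi(0)=\log(2d)$, and $\Phi\ge0$ because $F(y)\ge\|y\|_\infty$. Start from $y_0=0$. Given $y_k$, let $v_k=\nabla F(y_k)$ and choose $\xi_k\in\cX$ so that $c_k=\xi_k\cdot(v-v_k)$ has the largest modulus. Thus $|c_k|=\|v-v_k\|_\cX\le2$. Let $\alpha_k$ be a multiple of $1/n$ nearest to $c_k$, and set $y_{k+1}=y_k+\alpha_k\xi_k$. Then $v_k\in V_k$ for all $k$, and \eqref{eq:smooth} gives
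\[
2\Phi(y_k)-2\Phi(y_{k+1})\ge2\alpha_kc_k-\alpha_k^2=c_k^2-(\alpha_k-c_k)^2\ge c_k^2-\frac1{4n^2}.
\]
Summing over $k<n$ yields $\sum_kc_k^2\le2\log(2d)+1/(4n)\le3\log(2d)$.
\end{proof}

\subsection{A lower bound for independent bounded rows}

\begin{proposition}\label{prop:rows}
There is an absolute constant $C_0$ such that the following holds. Let $X_1,\dots,X_n$ be independent random vectors in $\C^d$, each taking finitely many values, with $\|X_i\|_\infty\le1$. Let $0<\eps<1$. Then, with probability at least $1-\eps$, every $v\in\C^d$ satisfies
\begin{equation}\label{eq:rows}
\sum_{i=1}^n\E|X_i\cdot v|^2\le3\sum_{i=1}^n|X_i\cdot v|^2+C_0\big(\log(2n)\log(2d)+\log(\eps^{-1})\big)\|v\|_1^2 .
\end{equation}
\end{proposition}

\begin{proof}
Assume first that the $X_i$ and $v$ are real. By homogeneity it is enough to consider $\|v\|_1\le1$. Let $(X_i')$ be an independent copy of $(X_i)$, and apply Lemma~\ref{lem:greedy} to $\cX=\{X_1,X_1',\dots,X_n,X_n'\}$.

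\emph{Step 1: one random variable controls all level sets.} Let $\cE_k$ be the family of sets $\{\xi\in\cX:|\xi\cdot w|>t\}$ with $w\in V_k$ and $t>0$. For fixed $w$ these sets are nested, so $|\cE_k|\le(2n+1)|V_k|\le(10n^2)^{k+1}$. Put $\beta=20n^2$ and
\[
\Delta(E)=\#\{i:X_i'\in E\}-2\,\#\{i:X_i\in E\},
\qquad
Z=\sum_{k=0}^{n-1}\beta^{-k-1}\sum_{E\in\cE_k}e^{\Delta(E)/3}.
\]
Condition on the unordered pairs $\{X_i,X_i'\}$, $i=1,\dots,n$. This fixes $\cX$ and the families $\cE_k$, while the pairs are ordered independently and uniformly at random. A pair with zero, one or two members in $E$ contributes to $e^{\Delta(E)/3}$ a factor with mean
\[
1,\qquad \tfrac12\big(e^{1/3}+e^{-2/3}\big),\qquad\text{or}\qquad e^{-1/3},
\]
respectively. None of these exceeds $1$. Therefore $\E Z\le\sum_k2^{-k-1}\le1$.

\emph{Step 2: the level sets of $v$.} Fix any outcome of the two samples and any $v$ with $\|v\|_1\le1$. Take the $v_k$ from Lemma~\ref{lem:greedy}, and let $\kappa(t)$ be the number of $k\in\{0,\dots,n-1\}$ with $\|v-v_k\|_\cX>t$. We claim that for every $t>0$,
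\begin{equation}\label{eq:level}
\#\{i:|X_i'\cdot v|>12t\}-2\,\#\{i:|X_i\cdot v|>10t\}\le3\log Z+3(\kappa(t)+1)\log\beta .
\end{equation}
If $\kappa(t)<n$, then $\|v-v_k\|_\cX\le t$ for some $k\le\kappa(t)$. The set $E=\{\xi\in\cX:|\xi\cdot v_k|>11t\}$ belongs to $\cE_k$ and satisfies
\[
\{\xi\in\cX:|\xi\cdot v|>12t\}\subseteq E\subseteq\{\xi\in\cX:|\xi\cdot v|>10t\}.
\]
So the left side of \eqref{eq:level} is at most $\Delta(E)$, and the claim follows from $\beta^{-k-1}e^{\Delta(E)/3}\le Z$. If $\kappa(t)=n$, note that $Z\ge1/\beta$ because $\emptyset\in\cE_0$. The right side is then at least $3n\log\beta\ge n$, and the claim is trivial.

\emph{Step 3: integration.} Integrate \eqref{eq:level} against the probability density $288t$ on $(0,1/12)$. For $a\ge0$ and $\lambda>0$, the set $\{t:a>\lambda t\}$ has mass at most $144a^2/\lambda^2$, with equality if $\lambda=12$ and $a\le1$. In particular, the integral of $\kappa$ is at most $144\sum_k\|v-v_k\|_\cX^2\le432\log(2d)$. Since $|X_i'\cdot v|\le1$ and $2\cdot144/100\le3$, we obtain
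\[
\sum_i|X_i'\cdot v|^2\le3\sum_i|X_i\cdot v|^2+3\log Z+3\big(432\log(2d)+1\big)\log\beta .
\]
This holds for every outcome and every $v$ in the unit ball, and $Z$ does not depend on $v$. Keep $(X_i)$ and $v$ fixed, and take the expectation $\E'$ over $(X_i')$. The left side becomes that of \eqref{eq:rows}, and $\E'\log Z\le\log\E'Z$ by Jensen's inequality. By Markov's inequality, $\E'Z\le1/\eps$ with probability at least $1-\eps$. As $\log\beta\le5\log(2n)$, the real case follows.

In the complex case put $\tilde v=(\operatorname{Re}v,\operatorname{Im}v)\in\R^{2d}$. Then $\|\tilde v\|_1^2\le2\|v\|_1^2$ and
\[
|X_i\cdot v|^2=\big((\operatorname{Re}X_i,-\operatorname{Im}X_i)\cdot\tilde v\big)^2+\big((\operatorname{Im}X_i,\operatorname{Re}X_i)\cdot\tilde v\big)^2 .
\]
Apply the real case with $\eps/2$ to each of the two families of real vectors, and add.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

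\begin{proof}
It suffices to show that, with probability at least $1-\eps$,
\begin{equation}\label{eq:energy}
\|P_NUu\|_2^2\le3\|Hu\|_2^2+\frac{\theta}{400r}\wn{u}^2\qquad\text{for all }u\in\C^M.
\end{equation}
Indeed, \eqref{eq:lower} then follows by using \eqref{eq:balance}, multiplying by $r/\theta$ and taking square roots.

A full level contributes the same amount to $\|P_NUu\|_2^2$ and to $\|Hu\|_2^2$. We therefore need only treat the remaining levels, if there are any. They contain $n\le\tilde m$ independent draws. Put $B=\theta/(400C_0rL_0)$. With the implied constant $400C_0$, condition \eqref{eq:mk} says that $\mu_{k,l}s_l\le Bp_k$ for all $l$ and all $k>r_0$.

For a draw $t$ in level $k$ and a vector $u\in\C^M$, define $X,v\in\C^M$ by
\[
X(j)=\sqrt{\frac{s_l}{Bp_k}}\;U_{tj},\qquad v(j)=\frac{u_j}{\sqrt{s_l}},\qquad j\in I_l,\quad l=1,\dots,r .
\]
Then $\|X\|_\infty\le1$ and $\|v\|_1=\wn{u}$. Moreover, $B|X\cdot v|^2=|(Uu)_t|^2/p_k$ is the contribution of this draw to $\|Hu\|_2^2$. Its expectation, summed over the $m_k$ draws in level $k$, is $\sum_{N_{k-1}<i\le N_k}|(Uu)_i|^2$, which is the contribution of that level to $\|P_NUu\|_2^2$. Apply Proposition~\ref{prop:rows} to these $n$ vectors $X$, with $d=M$, and multiply by $B$. Since $BC_0L_0=\theta/(400r)$, this gives \eqref{eq:energy}.
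\end{proof}

\subsection{Proof of Theorem~\ref{thm:recovery}}

\begin{proof}
Let $h=\hat x-P_Kx$, and split it as $h=u+z$ with $u=P_Mh$ and $z=P_K^Mh$. Write
\[
R=\sqrt r\,\|u\|_2,\qquad T=\sqrt{r/\theta}\,(\eta+\eta'),\qquad\sigma=\sigma_{\s,\M}(P_Kx)_{1,\bom}.
\]
Let $S$ consist of the indices of $s_l$ largest entries of $x$ in each $I_l$, $l\le r$, and let $S^c$ be its complement in $\{1,\dots,K\}$. Then $\sigma=\wn{x_{S^c}}$. By Cauchy--Schwarz, $\wn{h_S}\le\sum_{l\le r}\|u_{I_l}\|_2\le R$.

By \eqref{eq:data}, the vector $P_Kx$ is feasible for \eqref{eq:decoder}. Hence $\|Ah\|_2\le2(\eta+\eta')$ and
\[
\wn{x_S}+\sigma\ge\wn{\hat x}\ge\wn{x_S}-\wn{h_S}+\wn{h_{S^c}}-\sigma .
\]
Since $z$ is a restriction of $h_{S^c}$, it follows that
\begin{equation}\label{eq:cone}
\wn{z}\le\wn{h_{S^c}}\le R+2\sigma .
\end{equation}
The second term in \eqref{eq:weight} gives $\|Az\|_2\le\|AP_K^M\|_{1\to2}\|z\|_1\le\sqrt{\theta/(8r)}\,\wn{z}$. Insert $Hu=Ah-Az$ into \eqref{eq:lower}. Using \eqref{eq:cone} and $\sqrt{3/8}+1/20<2/3$, we get
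\begin{align*}
R&\le2\sqrt3\,T+\sqrt{3/8}\,\wn{z}+\tfrac1{20}\wn{u}\\
&\le2\sqrt3\,T+\sqrt{3/8}\,\wn{h_{S^c}}+\tfrac1{20}\wn{h_S}
\le2\sqrt3\,T+\tfrac23R+\tfrac43\sigma .
\end{align*}
Thus $R\le11T+4\sigma$. Consequently $\wn{h}\le2R+2\sigma\le22T+10\sigma$, which is \eqref{eq:err1}.

Finally, $\|z\|_2\le\wn{z}/\omega_{r+1}$. The first term in \eqref{eq:weight}, together with \eqref{eq:cone} and $1+r^{1/4}\ge2$, gives
\[
\sqrt r\,\|h\|_2\le R+3(1+r^{1/4})(R+2\sigma)\le(1+r^{1/4})\big(\tfrac72R+6\sigma\big)\le(1+r^{1/4})(39T+20\sigma).
\]
This is \eqref{eq:err2}.
\end{proof}

\section{Proof of results in Section~\ref{sec:walsh}}\label{sec:proof2}

By (W1) and a change of variables, every scaling function or wavelet $b$ at scale $j$ is absolutely continuous on $(0,1)$ and satisfies
\begin{equation}\label{eq:scaling}
\|b\|_{L^1}\lesssim2^{-j/2},\qquad\|b'\|_{L^1}\lesssim2^{j/2},\qquad\|b'\|_{L^2}\lesssim2^{j}.
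\end{equation}

\subsection{Local coherence}

\begin{proof}[Proof of Proposition~\ref{prop:coherence}]
We use the classical integration by parts for Walsh coefficients; see \cite{Fine}. Let $2^a\le n<2^{a+1}$. Then $w_n(t)$ depends only on the digits $t_1,\dots,t_{a+1}$, and changes sign when $t_{a+1}$ is flipped. So $w_n$ has integral zero over every dyadic interval of length $2^{-a}$. Its primitive $\int_0^tw_n$ therefore vanishes at $t=0$ and $t=1$, and has modulus at most $2^{-a-1}\le1/n$. For $b$ at scale $j$, integration by parts and \eqref{eq:scaling} give the second of the bounds
\[
|\langle b,w_n\rangle|\le\|b\|_{L^1}\lesssim2^{-j/2}\quad(n\ge0),
\qquad
|\langle b,w_n\rangle|\le\frac{\|b'\|_{L^1}}{n}\lesssim\frac{2^{j/2}}{n}\quad(n\ge1),
\]
and the first is immediate. The functions in sparsity level $l$ have scale $j=J_0+l-1$. If $l\ge k$, the first bound gives $\mu_{k,l}\lesssim2^{-J_0-l}$. If $l<k$, every frequency in sampling level $k$ satisfies $n\ge2^{J_0+k-1}$, and the second bound gives $\mu_{k,l}\lesssim2^{-J_0+l-2k}$. In each case the bound equals $2^{-J_0-k}2^{-|k-l|}$.
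\end{proof}

\subsection{The balancing property}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Let $u\in\C^M$ and $f=\sum_{j\le M}u_jb_j$. Expand $f$ in the scaling functions at scale $J_0+r$. By the bounded overlap in (W2) and by \eqref{eq:scaling}, we have $\|f'\|_{L^2}\lesssim M\|u\|_2$.

The first $N$ Walsh functions are orthonormal and constant on the $N$ dyadic intervals of length $1/N$. The orthogonal projection $Q$ onto their span is therefore the operator of averaging over these intervals. Poincar\'e's inequality on each interval gives
\[
\|u\|_2^2-\|P_NUu\|_2^2=\|f-Qf\|_{L^2}^2\le N^{-2}\|f'\|_{L^2}^2\lesssim4^{-q}\|u\|_2^2 .
\]
Thus \eqref{eq:balance} holds as soon as $4^{q}\gtrsim(1-\theta)^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By \eqref{eq:levels}, $N_k-N_{k-1}\le2^{J_0+k}\,2^{q\max\{k+1-r,0\}}$. Proposition~\ref{prop:coherence} then gives
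\[
(N_k-N_{k-1})\,\mu_{k,l}\lesssim2^{q\max\{k+1-r,0\}}\,2^{-|k-l|}.
\]
Hence (ii) implies \eqref{eq:mk}, and Corollary~\ref{cor:overall} applies.
\end{proof}

\end{document}
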